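\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}

\title{A non-amenable group all of whose box spaces\\ embed coarsely into Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\parskip\medskipamount

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Corollary}[Thm]{Corollary}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{Remark}[Thm]{Remark}

\begin{document}
\maketitle

\begin{abstract}
A finitely generated residually finite group is amenable exactly when its box spaces have property A. We show that property A cannot be replaced here by coarse embeddability into Hilbert space, even if all finite quotients are tested at once: there is a finitely generated residually finite group, containing a non-abelian free subgroup, whose full box space embeds coarsely. More generally, every group with an embeddable box space is a subgroup of a group with an embeddable full box space, subject to a condition on the abelianisation. The same construction places every finitely generated residually finite group inside one which has no expanders among its finite Schreier graphs.
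\end{abstract}

\section*{Introduction}

The aim of this paper is to decide whether amenability can be recognised from the coarse embeddability of finite quotients. Arzhantseva, Guentner and Spakula \cite{AGS} found a box space of the free group $\mathbb{F}_2$ which embeds coarsely into Hilbert space, and Khukhro \cite{Kh} extended their example to semidirect products of free groups by residually finite amenable groups. The quotients have to be chosen with care, since other sequences of quotients of $\mathbb{F}_2$ are expanders. We construct a non-amenable group for which every choice works.

\begin{thmA}
There is a finitely generated residually finite group which contains $\mathbb{F}_2$ and whose full box space embeds coarsely into Hilbert space. In particular, all of its box spaces embed coarsely into Hilbert space, and none of them has property A.
\end{thmA}

Let us fix the terminology.

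\begin{definition}
A metric space $X$ is \emph{embeddable} if there are a map $\varphi$ from $X$ to a Hilbert space and non-decreasing functions $\rho_-,\rho_+$ tending to infinity such that
$$\rho_-(d(x,y))\leq \|\varphi(x)-\varphi(y)\|\leq \rho_+(d(x,y))\qquad (x,y\in X).$$
Such a map is a \emph{coarse embedding}.
\end{definition}

Let $G$ be a residually finite group with a fixed finite symmetric generating set. We give each quotient of $G$ the metric $d(g,g')=|g^{-1}g'|$, where $|\cdot|$ is word length in the images of the generators. By a \emph{chain} in $G$ we mean a decreasing sequence of finite index normal subgroups with trivial intersection.

\begin{definition}
The \emph{box space} $\Box_{\{G_k\}}G$ of a chain $\{G_k\}$ is the disjoint union of the groups $G/G_k$. The identity elements of consecutive components are joined by a segment longer than the diameter of either component, and distances between components are measured along these segments. The \emph{full box space} $\Box_{\mathrm{all}}G$ is formed in the same way from an enumeration of all finite index normal subgroups of $G$.
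\end{definition}

Yu \cite{Yu} proved the coarse Baum--Connes conjecture for embeddable spaces of bounded geometry, and introduced property A as a sufficient condition for embeddability. For box spaces, these conditions are tied to the group as follows.
\begin{align*}
G \text{ amenable } &\Longleftrightarrow \Box_{\{G_k\}}G \text{ has property A,}\\
G \text{ Haagerup } &\Longleftarrow \Box_{\{G_k\}}G \text{ is embeddable,}\\
G \text{ infinite with property (T) } &\Longrightarrow \Box_{\{G_k\}}G \text{ is an expander.}
\end{align*}
The first line is due to Guentner, the second to Roe and the third to Margulis; see \cite[Chapter 11]{Roe}. The Haagerup property itself corresponds to the weaker notion of fibred coarse embedding \cite{CWW}.

Amenability is the only one of these three properties known to control the embeddability of every finite quotient: F\o lner sets pass to quotients, so the full box space of an amenable group is embeddable. It is natural to ask about the converse. It holds in many familiar situations. The full box space is not embeddable for an infinite residually finite group with property $(\tau)$, for a group which maps onto $\mathbb{F}_2$ (see \cite{Kh}), or for an infinite finitely generated subgroup of $GL(n,\mathbb{Q})$ whose Zariski closure has perfect identity component \cite{SGV}. In each case there are expanders among the finite quotients. Later work has produced further embeddable box spaces of free groups \cite{Kh2}, and box spaces which neither embed nor contain expanders \cite{AT,DK}, but these results concern particular chains. We know of no earlier non-amenable group with an embeddable full box space.

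Theorem A is a special case of a general way to pass from one box space to all of them.

\begin{thmB}
Let $H$ be a finitely generated group with a chain $\{H_k\}$ such that $\Box_{\{H_k\}}H$ is embeddable. Suppose that the images of the $H_k$ in the abelianisation of $H$ have trivial intersection. Then $H$ is a subgroup of a finitely generated residually finite group $\Gamma$ such that $\Box_{\mathrm{all}}\Gamma$ is embeddable.
\end{thmB}

The condition on the abelianisation holds automatically if $H$ is perfect, or if the chain eventually lies in every finite index subgroup.

One might still expect a non-amenable residually finite group to produce expanders once subgroups which are not normal are allowed. This also fails, and in a strong form.

\begin{thmC}
Every finitely generated residually finite group is a subgroup of a finitely generated residually finite group $\Gamma$ such that no sequence of finite Schreier graphs of $\Gamma$ is an expander. The groups in Theorems A and B can be chosen to have this property as well.
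\end{thmC}

The idea is to place each quotient $H/H_k$ inside a finite simple group, so that a finite quotient of $\Gamma$ sees either all of that copy or none of it. The elements needed to generate the simple group are spread far apart around a long cycle, and a Lipschitz map can then detect them at very little cost.

The algebraic ingredients have a long history. Spreading generators along a cycle and isolating them by commutators goes back to B.~H.~and H.~Neumann \cite{NN} and Hall \cite{Hall}, and was used for residually finite groups by Wilson \cite{Wil}. The commutator argument which limits the finite quotients of a wreath product is due to Gruenberg \cite{Gru}. Related constructions, in which products of finite groups determine a profinite completion or hide a non-amenable subgroup, appear in work of Kassabov and Nikolov \cite{KN}, Mimura \cite{Mim}, and Kionke and Schesler \cite{KS}. On the analytic side, we glue embeddings along an amenable direction, in the spirit of the extension theorems of Dadarlat and Guentner \cite{DG} and Khukhro \cite{Kh}.

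\section*{The box space of Arzhantseva, Guentner and Spakula}

We need just one example to start from. Put $J_0=\mathbb{F}_2$, and let $J_{k+1}$ be the subgroup generated by the squares of the elements of $J_k$. These subgroups are characteristic and of finite index, and their intersection is trivial by a theorem of Levi.

\begin{Thm}[\cite{AGS}]\label{AGS}
The box space $\Box_{\{J_k\}}\mathbb{F}_2$ is embeddable.
\end{Thm}

The image of $J_{k+1}$ in the abelianisation $\mathbb{Z}^2$ is twice the image of $J_k$. The image of $J_k$ is therefore $2^k\mathbb{Z}^2$, and this chain satisfies the hypotheses of Theorem B.

\section*{Basics}

We begin with a standard reformulation of embeddability.

\begin{Lemma}\label{Criterion}
A box space or full box space with components $G_1,G_2,\ldots$ is embeddable if and only if there are Hilbert space valued maps $\varphi_i$ on the $G_i$ such that:
\begin{description}
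\item[$(1)$] the $\varphi_i$ have a common Lipschitz constant;
\item[$(2)$] for every $R$ there is $D$ such that, for all $i$ and all $g,g'\in G_i$, the inequality $\|\varphi_i(g)-\varphi_i(g')\|\leq R$ implies $d(g,g')\leq D$.
\end{description}
\end{Lemma}

\begin{proof}
The components are connected graphs, so the restrictions of a coarse embedding satisfy (1) and (2). Conversely, we may suppose that all the $\varphi_i$ take values in $\ell^2$ and vanish at the identity $e_i$ of $G_i$. Send $g\in G_i$ to $(\varphi_i(g),d(e_1,e_i))$. This map is Lipschitz. If $g\in G_i$ and $g'\in G_j$ with $i\neq j$, the last coordinates of their images differ by $d(e_i,e_j)\geq d(g,g')/3$. Together with (2), this gives a lower control function.
\end{proof}

After rescaling, the constant in (1) may be taken to be $1$. The next result lets us restrict attention to perfect groups.

\begin{Prop}\label{Perfect}
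Let $H$ be a finitely generated group with a chain $\{H_k\}$. Then $H$ is a subgroup of a finitely generated perfect group $P$ with a chain $\{P_k\}$ of proper subgroups. If $\{H_k\}$ satisfies the hypotheses of Theorem B, then $\Box_{\{P_k\}}P$ is embeddable.
\end{Prop}

\begin{proof}
Let $S$ be a finite symmetric generating set of $H$. Write $H^{\mathrm{ab}}=T\oplus\mathbb{Z}^r$ with $T$ finite of order $e$. Let $\lambda_1,\ldots,\lambda_r:H\to\mathbb{Z}$ be the coordinate homomorphisms, and choose $a_1,\ldots,a_r\in H$ mapping to the standard basis of $\mathbb{Z}^r$. Put $q=\max\{5,e+r\}$ and $V=H^q\rtimes\Alt(q)$. Let $\theta:V\to H^{\mathrm{ab}}$ be the homomorphism which adds up the images of the $q$ coordinates, and let $P=\ker\theta$. The map
$$h\longmapsto (\underbrace{h,\ldots,h}_{e},a_1^{-e\lambda_1(h)},\ldots,a_r^{-e\lambda_r(h)},1,\ldots,1)$$
embeds $H$ in $P$.

Let $P'\leq P$ be generated by $\Alt(q)$ and its conjugates by the elements $(s,1,\ldots,1)$ with $s\in S$. For $i\neq j$, the group $P'$ contains the element $u_{ij}(s)$ with $s$ in position $i$, $s^{-1}$ in position $j$ and $1$ elsewhere. It therefore contains
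$$[u_{12}(s),u_{13}(s')]=([s,s'],1,\ldots,1).$$
Conjugating by the $u_{12}(s)$ and by $\Alt(q)$, we find that $P'$ contains $[H,H]^q$. Modulo this subgroup, the $u_{ij}(s)$ generate the tuples in $(H^{\mathrm{ab}})^q$ with sum zero. Hence $P'=P$. Being generated by finitely many copies of $\Alt(q)$, the group $P$ is finitely generated and perfect. Put $V_k=H_k^q$ and $P_k=P\cap V_k$. This is a chain of proper subgroups of $P$.

Now assume the hypotheses of Theorem B, and let $\varphi_k$ be maps on the $H/H_k$ as in Lemma \ref{Criterion}. Generate $V$ by $\Alt(q)$ and a copy of $S$ in each coordinate. The maps
$$(y_1,\ldots,y_q)\sigma\longmapsto(\varphi_k(y_1),\ldots,\varphi_k(y_q))$$
on the groups $V/V_k$ satisfy (1) and (2). The inclusions $P/P_k\to V/V_k$ have a common Lipschitz constant. It remains to show that an element of $P/P_k$ which is short in $V/V_k$ is short in $P/P_k$.

Let $B$ be a ball about the identity in $V$. The groups $\theta(V_k)$ are the images of the $H_k$ in $H^{\mathrm{ab}}$, so they decrease and have trivial intersection. Thus $\theta(B)\cap\theta(V_k)=\{0\}$ for all large $k$. For such $k$, suppose that $p\in P$ and $p\in yV_k$ with $y\in B$. Then $\theta(y)=0$, so $y\in B\cap P$ and $p\in yP_k$. The length of $pP_k$ in $P/P_k$ is therefore bounded in terms of $B$ alone. The finitely many remaining quotients have bounded diameter, and Lemma \ref{Criterion} applies.
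\end{proof}

Our last preliminary result averages along a cyclic subgroup. Suppose that a group $\Gamma$ is generated by a subgroup $B$ and an element $t$. For $m\geq1$ put
$$W_m=\langle\, t^vBt^{-v}: 0\leq v<m\,\rangle.$$

\begin{Lemma}\label{Average}
Let $Y$ be a set on which $\Gamma$ acts on the right. For each $m$ there is a map $\eta_m$ from $Y$ to the unit sphere of a Hilbert space such that, for all $y,y'\in Y$:
\begin{enumerate}[(i)]
\item $\eta_m(yb)=\eta_m(y)$ for all $b\in B$;
\item $\|\eta_m(yt)-\eta_m(y)\|^2\leq 2/m$;
\item $\|\eta_m(y)-\eta_m(y')\|^2=2$ unless $y't^{-j'}\in yt^{-j}W_m$ for some $0\leq j,j'<m$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Consider the probability measure
$$\xi(y)=\frac1m\sum_{j=0}^{m-1}\delta_{yt^{-j}W_m}$$
on the set of $W_m$-orbits in $Y$, and let $\eta_m(y)\in\ell^2(Y/W_m)$ be its pointwise square root. Since $bt^{-j}=t^{-j}(t^jbt^{-j})\in t^{-j}W_m$ for $0\leq j<m$, we have (i). The sums defining $\xi(y)$ and $\xi(yt)$ have $m-1$ terms in common, and $|\sqrt{\alpha}-\sqrt{\beta}|^2\leq|\alpha-\beta|$ for $\alpha,\beta\geq0$. This gives (ii). Finally, $\eta_m(y)$ and $\eta_m(y')$ are orthogonal unless their supports meet, which gives (iii).
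\end{proof}

\section*{Extensions}

Throughout this section $H$ is a perfect group with a finite symmetric generating set $S$, and $\{H_k\}_{k\geq1}$ is a chain of proper subgroups of $H$. We put $H_0=H$ and $F_k=H/H_k$. When $k$ is understood, $\bar h$ denotes the image of $h\in H$ in $F_k$.

For $k\geq1$ the group $F_k$ is perfect and non-trivial. In particular it is not abelian, and its regular representation embeds it in the non-abelian simple group $Q_k=\Alt(F_k)$. List the elements of $Q_k$ as $x_1,\ldots,x_{r_k}$, with $x_1=1$. Choose integers $d_k$ inductively so that
\begin{equation}\label{Growth}
d_k\geq 2|F_k|^{k+1}\qquad\text{and}\qquad d_{k+1}>n_k,\qquad\text{where } n_k=(2r_k+1)d_k.
\end{equation}

Let $A_k$ be the group of all functions $\mathbb{Z}/n_k\mathbb{Z}\to Q_k$, and form the wreath product
$$L_k=A_k\rtimes\langle t_k\rangle,\qquad (t_kft_k^{-1})(x)=f(x-1),$$
where $t_k$ has order $n_k$. Normal subgroups of $A_k$ are products of some of its simple factors, and $t_k$ permutes these factors transitively. So $A_k$ is a minimal normal subgroup of $L_k$. Its centraliser in $L_k$ is trivial.

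Define a homomorphism $\beta_k:H\to A_k$ by
$$\beta_k(h)(0)=\bar h,\qquad \beta_k(h)\big((2i-1)d_k\big)=x_i\bar hx_i^{-1}\quad(1\leq i\leq r_k),$$
and $\beta_k(h)(x)=1$ for all other $x$. These functions are supported on the set
$$X_k=\{0,\,d_k,\,3d_k,\,5d_k,\,\ldots,\,(2r_k-1)d_k\}\subset\mathbb{Z}/n_k\mathbb{Z}.$$
Distinct points of $X_k$ are at distance at least $d_k$ around the cycle, with equality only for the pair $0,d_k$. Consequently
\begin{equation}\label{Disjoint}
X_k\cap(X_k+v)=\emptyset\quad\text{for }0<v<d_k,\qquad X_k\cap(X_k+d_k)=\{d_k\}.
\end{equation}

Inside $\prod_{k\geq1}L_k$, put $t=(t_k)_k$ and $b(h)=(\beta_k(h))_k$. Our group is
$$\Gamma=\langle\, t,\ b(H)\,\rangle,$$
with generating set $\{t^{\pm1}\}\cup b(S)$. It is residually finite, being a subgroup of a product of finite groups. The homomorphism $b$ is injective because $\bigcap H_k$ is trivial. We write $\pi_k:\Gamma\to L_k$ for the $k$-th projection, and regard $A_k$ as a subgroup of $\prod_j L_j$ whose other coordinates are trivial.

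\begin{Prop}\label{Base}
For each $k\geq1$, the map $\pi_k$ is onto and $A_k\leq\Gamma$.
\end{Prop}

\begin{proof}
Choose $h,h'\in H$ whose images in $F_k$ do not commute, and let $C=\pi_k(\Gamma)\cap A_k$. This group contains all translates of the functions in $\beta_k(H)$. Its projection to any one coordinate therefore contains every conjugate of $F_k$, and so equals $Q_k$. By \eqref{Disjoint}, the element
$$[\beta_k(h),\,t_k^{d_k}\beta_k(h')t_k^{-d_k}]$$
of $C$ is supported at the single point $d_k$, where its value is $[\bar h,\bar h']\neq1$. The elements of $C$ supported at $d_k$ thus form a non-trivial normal subgroup of $Q_k$, which must be all of $Q_k$. Translating, we get $C=A_k$, and so $\pi_k$ is onto.

Suppose inductively that $A_j\leq\Gamma$ for $j<k$, and consider
$$c=[b(h),\,t^{n_k}b(h')t^{-n_k}].$$
For $j>k$ we have $n_k<d_j$, so $\pi_j(c)=1$ by \eqref{Disjoint}. For $j<k$ we have $\pi_j(c)\in A_j$. Also $\pi_k(c)=\beta_k([h,h'])\neq1$. Multiplying $c$ by an element of $A_1\times\cdots\times A_{k-1}$, we obtain a non-trivial element of $\Gamma\cap A_k$. This intersection is normal in $\pi_k(\Gamma)=L_k$, so it equals $A_k$.
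\end{proof}

Thus $\Gamma$ is an extension with locally finite kernel $M=\bigoplus_kA_k$. We can now describe its finite quotients.

\begin{Prop}\label{Level}
Let $N$ be a finite index normal subgroup of $\Gamma$. There is an integer $k\geq0$ such that $b(H_k)\leq N$ and, if $k\geq1$, also $N\leq\ker\pi_k$.
\end{Prop}

We will call such an integer a \emph{level} of $\Gamma/N$.

\begin{proof}
Let $K$ be the set of $j\geq1$ for which $A_j$ is not contained in $N$. If $j\in K$, then $A_j\cap N=1$ by minimality, so $N$ centralises $A_j$. Hence $\pi_j(N)=1$. It follows that $\Gamma/N$ maps onto $L_j$ for each $j\in K$, and since $n_j\to\infty$, the set $K$ is finite. Let $k$ be its largest element, or $0$ if it is empty.

Choose $n\geq1$ with $t^n\in N$. For $h,h'\in H$ we have
$$b([h,h'])\equiv[b(h),\,t^nb(h')t^{-n}]\pmod N.$$
The right-hand side lies in $\prod_jA_j$, and by \eqref{Disjoint} its $j$-th coordinate is trivial whenever $d_j>n$. It therefore lies in $M$. Since $H$ is perfect, we conclude that $b(H)\leq NM$.

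Now let $h\in H_k$, and write $b(h)=\nu\mu$ with $\nu\in N$ and $\mu\in M$. If $j\in K$, then $\pi_j(\nu)=1$, and $\pi_j(b(h))=1$ because $H_k\leq H_j$. So $\pi_j(\mu)=1$. This means that $\mu$ is a product of elements of groups $A_j$ with $j\notin K$. All of these lie in $N$, and hence so does $b(h)$.
\end{proof}

We take $B=b(H)$ in the definition of the subgroups $W_m$. Let $\kappa(m)$ be the number of indices $k$ with $d_k<2m$, and put
$$E_m=A_1\times\cdots\times A_{\kappa(m)}.$$
This is a finite subgroup of $\Gamma$ by Proposition \ref{Base}. For $h_0,\ldots,h_{m-1}\in H$, write
$$w(h_0,\ldots,h_{m-1})=\prod_{v=0}^{m-1}t^vb(h_v)t^{-v},$$
with the factors in increasing order of $v$.

\begin{Lemma}\label{Window}
Every element of $W_m$ has the form $e\cdot w(h_0,\ldots,h_{m-1})$ with $e\in E_m$. Its image in a finite quotient of level $k$ depends only on $e$ and on the images of the $h_v$ in $F_k$.
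\end{Lemma}

\begin{proof}
By \eqref{Disjoint}, the $m$ subgroups $t^vb(H)t^{-v}$ commute with one another in every coordinate $j>\kappa(m)$. An element of $W_m$ therefore agrees with some $w(h_0,\ldots,h_{m-1})$ in all of these coordinates at once. Both elements lie in $\prod_jA_j$, so they differ by an element of $E_m$. The second statement holds because $b(H_k)$ has trivial image in a quotient of level $k$.
\end{proof}

Lemma \ref{Average} will reduce the embedding problem to pairs of points which differ by an element of $W_m$. The next lemma separates such pairs.

\begin{Lemma}\label{Tent}
Let $k\geq1$ and let $\varphi$ be a $1$-Lipschitz map from $F_k$ to a Hilbert space. There is a $1$-Lipschitz map $\Lambda$ from $L_k$ to a Hilbert space with the following property. If $2m\leq d_k$, $g\in L_k$ and $g'=g\,\pi_k(w(h_0,\ldots,h_{m-1}))$, then for each $0\leq v<m$ there is $y\in F_k$ with
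$$\|\varphi(y\bar h_v)-\varphi(y)\|\leq2\|\Lambda(g')-\Lambda(g)\|.$$
\end{Lemma}

\begin{proof}
We may assume that $\varphi(1)=0$, so that $\|\varphi\|\leq|F_k|$ everywhere. Choose representatives $z$ for the left cosets of $F_k$ in $Q_k$, and define $\tilde\varphi(zy)=\varphi(y)$ for $y\in F_k$. For $x\in\mathbb{Z}/n_k\mathbb{Z}$, let $|x|$ be its distance from $0$ around the cycle, and put
$$\omega(x)=\max\{0,\,1-|x|/d_k\}.$$
Then $\omega$ vanishes on $X_k\setminus\{0\}$. For $f\in A_k$ and $u\in\mathbb{Z}/n_k\mathbb{Z}$, define
$$\Lambda(ft_k^u)=\big(\omega(x-u)\,\tilde\varphi(f(x))\big)_{x\in\mathbb{Z}/n_k\mathbb{Z}},$$
an element of the Hilbert sum of $n_k$ copies of the target of $\varphi$.

Multiplying $ft_k^u$ on the right by $t_k$ changes $2d_k$ of the weights $\omega(x-u)$, each by $1/d_k$. By \eqref{Growth}, the squared norm of the change in $\Lambda$ is at most $2|F_k|^2/d_k\leq1$.

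Multiplying on the right by $f'\in A_k$ fixes $u$ and replaces $f(x)$ by $f(x)f'(x-u)$. Take $f'=\beta_k(s)$ with $s\in S$. The only point of non-zero weight at which $f$ can change is $x=u$, and there $f(u)$ becomes $f(u)\bar s$. The change in $\Lambda$ has norm at most $1$. Hence $\Lambda$ is $1$-Lipschitz.

Finally, take $g=ft_k^u$ and $f'=\pi_k(w(h_0,\ldots,h_{m-1}))$. For $0\leq v<m$ we have $f'(v)=\bar h_v$ by \eqref{Disjoint}, and $\omega(v)\geq\frac12$. Write $f(u+v)=zy$ as above. The coordinate of $\Lambda(g')-\Lambda(g)$ at the point $u+v$ is then $\omega(v)(\varphi(y\bar h_v)-\varphi(y))$, and the inequality follows.
\end{proof}

\begin{Thm}\label{Main}
The full box space of $\Gamma$ is embeddable if and only if $\Box_{\{H_k\}}H$ is embeddable.
\end{Thm}

\begin{proof}
Suppose that $\Box_{\{H_k\}}H$ is embeddable. Let $\varphi_k$ be $1$-Lipschitz maps on the $F_k$ as in Lemma \ref{Criterion}, and let $\Lambda_k$ be the corresponding maps from Lemma \ref{Tent}.

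Let $G$ be a finite quotient of $\Gamma$, of level $k$. We use the same symbols for elements of $\Gamma$ and their images in $G$. Apply Lemma \ref{Average} to $Y=G$, and put
$$\Psi(g)=\big(\eta_{2^i}(g)-\eta_{2^i}(1)\big)_{i\geq1}.$$
Right multiplication by a generator changes this sequence by a vector of squared norm at most $\sum_{i\geq1}2^{1-i}=2$. So $\Psi$ is a $\sqrt2$-Lipschitz map to a Hilbert sum. If $k\geq1$, then $\pi_k$ factors through $G$ by Proposition \ref{Level}, and we set
$$\Phi(g)=\big(\Psi(g),\,\Lambda_k(\pi_k(g))\big).$$
If $k=0$, we set $\Phi=\Psi$. In both cases $\Phi$ is $2$-Lipschitz. We must check condition (2) of Lemma \ref{Criterion}, with bounds that do not depend on $G$.

Fix $R$, choose an integer $i_0>R^2/2$, and put $m=2^{i_0}$. Suppose that $\|\Phi(g)-\Phi(g')\|\leq R$. Then $\|\eta_{2^i}(g)-\eta_{2^i}(g')\|^2<2$ for some $i\leq i_0$. Since $W_{2^i}\leq W_m$, Lemmas \ref{Average} and \ref{Window} give
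\begin{equation}\label{Relation}
g't^{-j'}=gt^{-j}\cdot e\cdot w(h_0,\ldots,h_{m-1})
\end{equation}
in $G$, for some $0\leq j,j'<m$, $e\in E_m$ and $h_v\in H$.

We claim that the lengths $|\bar h_v|$ in $F_k$ are bounded by a constant $D$ depending only on $R$. If $k\leq\kappa(m)$, they are at most $|F_{\kappa(m)}|$. If $k>\kappa(m)$, then $2m\leq d_k$ and $\pi_k(e)=1$. As $\Lambda_k$ is $1$-Lipschitz,
$$\|\Lambda_k(\pi_k(g't^{-j'}))-\Lambda_k(\pi_k(gt^{-j}))\|\leq R+2m.$$
Lemma \ref{Tent} now provides, for each $v$, an element $y\in F_k$ with
$$\|\varphi_k(y\bar h_v)-\varphi_k(y)\|\leq2(R+2m).$$
Since $d(y,y\bar h_v)=|\bar h_v|$, the claim follows from condition (2) for the maps $\varphi_k$.

By Lemma \ref{Window}, we may replace each $h_v$ in \eqref{Relation} by an element of $H$ of length at most $D$ with the same image in $F_k$. We obtain
$$d(g,g')\leq2m+\max_{e\in E_m}|e|+m(2m+D),$$
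where $|e|$ is measured in $\Gamma$. This bound depends only on $R$, so $\Box_{\mathrm{all}}\Gamma$ is embeddable.

For the converse, it suffices to show that $\bar h\mapsto\beta_k(h)$ is an isometric embedding of $F_k$ in the finite quotient $L_k$ of $\Gamma$. It is an injective homomorphism which does not increase lengths. Suppose that a word of length $\ell$ represents $\beta_k(h)$. If $\ell\geq d_k$, then $|\bar h|\leq|F_k|\leq\ell$. If $\ell<d_k$, every initial segment of the word represents an element $ft_k^u$ with $|u|<d_k$. A following letter $b(s)$ multiplies $f(0)$ by $\bar s$ if $u=0$, and leaves it unchanged otherwise. Hence $|\bar h|\leq\ell$ in this case too.
\end{proof}

The next result needs no hypothesis on the box space of $H$. A \emph{finite Schreier graph} of $\Gamma$ is a finite transitive right $\Gamma$-set $Y$, in which $y$ is joined to $y\sigma$ for each generator $\sigma$.

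\begin{Thm}\label{NoExp}
No sequence of finite Schreier graphs of $\Gamma$ is an expander.
\end{Thm}

\begin{proof}
Let $Y$ be a finite Schreier graph, let $G\leq\Sym(Y)$ be the image of $\Gamma$, and let $k$ be a level of $G$. Fix $m$. By Lemma \ref{Window}, the image of $W_m$ in $G$ has at most $|E_m|\,|F_k|^m$ elements.

If $k\geq1$, then $A_k$ embeds in $G$, because $\pi_k$ factors through $G$. So $5^{n_k}$ divides $|Y|!$, and therefore
$$|Y|\geq n_k\geq|F_k|^{k+1}.$$
For $k\geq2m$ this gives $|F_k|^m\leq|Y|^{1/2}$, while for $k<2m$ we have $|F_k|^m\leq|F_{2m}|^m$. Hence there is a constant $C_m$, independent of $Y$, such that every $W_m$-orbit in $Y$ has at most $C_m|Y|^{1/2}$ points. By Lemma \ref{Average}(iii),
\begin{equation}\label{Spread}
\frac1{|Y|^2}\sum_{y,y'\in Y}\|\eta_m(y)-\eta_m(y')\|^2\geq2\big(1-m^2C_m|Y|^{-1/2}\big).
\end{equation}

Suppose that $Y$ runs through an expander sequence, so that $|Y|\to\infty$ and the spectral gaps are bounded below. By the Poincar\'e inequality, there is a constant $C$ such that
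$$\frac1{|Y|^2}\sum_{y,y'\in Y}\|\eta(y)-\eta(y')\|^2\leq C\max_{y\sim y'}\|\eta(y)-\eta(y')\|^2$$
for every graph $Y$ in the sequence and every Hilbert space valued map $\eta$ on $Y$. For $\eta=\eta_m$, the right-hand side is at most $2C/m$ by Lemma \ref{Average}(i) and (ii). Taking $m>C$ and letting $|Y|\to\infty$ contradicts \eqref{Spread}.
\end{proof}

\section*{Applications}

We can now deduce the results stated in the introduction.

\begin{proof}[Proof of Theorem B]
By Proposition \ref{Perfect}, $H$ is a subgroup of a finitely generated perfect group $P$ with an embeddable box space, given by a chain of proper subgroups. Let $\Gamma$ be the group constructed from $P$ and this chain. It is finitely generated and residually finite, it contains $P$, and its full box space is embeddable by Theorem \ref{Main}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Apply Theorem B to the chain $\{J_k\}$ of Theorem \ref{AGS}. The resulting group contains $\mathbb{F}_2$. Each of its box spaces is embeddable by Lemma \ref{Criterion}, since its components are among those of the full box space. The group is not amenable, so by Guentner's theorem none of its box spaces has property A.
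\end{proof}

\begin{proof}[Proof of Theorem C]
Choose any chain in the given group, and apply the first part of Proposition \ref{Perfect}. The group $\Gamma$ constructed from $P$ contains the given group and satisfies Theorem \ref{NoExp}. The groups in Theorems A and B were obtained by this same construction.
\end{proof}

Combining Theorem A with Yu's theorem \cite{Yu} gives the following.

\begin{Corollary}
There is a non-amenable finitely generated residually finite group such that the coarse Baum--Connes conjecture holds for every one of its box spaces, and for its full box space.
\end{Corollary}

By the recent characterisation in \cite{QSWZ}, the Higson--Lafforgue--Skandalis groupoid of every chain in this group is a-T-menable. In a different direction, Theorem C applies to $SL(3,\mathbb{Z})$.

\begin{Corollary}
There is a finitely generated residually finite group which has an infinite subgroup with property (T), but which does not have property $(\tau)$ with respect to any family of finite index subgroups of unbounded index.
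\end{Corollary}

\begin{Remark}
Our method leaves three questions open. We do not obtain a finitely presented group as in Theorem A. We do not know whether the condition on the abelianisation can be removed from Theorem B. Finally, Theorem C only says that the finite Schreier graphs of $\Gamma$ are not expanders, and we do not claim that they embed uniformly. It would be interesting to know whether a finitely generated residually finite group must be amenable if the disjoint union of \emph{all} of its finite Schreier graphs is embeddable.
\end{Remark}

\end{document}
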